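\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\tr{\mathrm{tr}}
\def\ii{\mathbf{i}}

\begin{document}

\title{Regularization lemmas for singular noise and the critical dimension for convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a regularization lemma for polynomials of degree $d\geq 2$ in independent random variables which uses neither a density nor integration by parts. The only regularity asked of the law of the variables is that it is not concentrated on a set of Hausdorff dimension at most $1/d$, and the number $1/d$ is optimal. The lemma rests on a Fourier estimate of arbitrary polynomial order for multilinear forms with small contractions, uniform in the coefficients and in the number of variables. It follows that the fourth moment theorem for homogeneous sums holds in total variation above the critical dimension, with the same bound as on the Wiener space. Under a Frostman condition of exponent greater than $1/d$, the densities converge at this rate together with all their derivatives. Thus the superconvergence phenomenon of Herry, Malicet and Poly is universal in every degree $d\geq2$. We also obtain total variation and local limit theorems for polynomial statistics of Wigner matrices with singular entries.
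\end{abstract}

\tableofcontents

\section{Introduction}

Prohorov \cite{Pr} proved in 1952 that the classical central limit theorem holds in total variation if and only if some convolution power of the underlying law has an absolutely continuous component. Nonlinear functionals have no convolution structure, and since the work of Malliavin its place has been taken by integration by parts. Bally, Caramellino and Poly \cite{BCP} condensed this method into the inequality
\begin{equation}
|\E h(F)-\E h_\delta(F)|\leq C\|h\|_\infty\Big(\P(\det\sigma_F\leq\eta)+\frac{\delta^q}{\eta^{2q}}\,\mathcal{C}_q(F)\Big), \label{I0}
\end{equation}
where $h_\delta$ is a mollification of $h$, $\sigma_F$ is the Malliavin matrix and $\mathcal{C}_q(F)$ is built from Sobolev norms. They deduced that convergence in law can be upgraded to convergence in total variation, with non degeneracy required only at the limit. What remains indispensable in \eqref{I0} is a differential calculus. We ask here how much regularity of the underlying noise is really needed.

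\medskip

The basic test case is a homogeneous sum of unit variance,
\begin{equation}
Q_f(X)=\sum_{i_1<\dots<i_d}f(i_1,\dots,i_d)X_{i_1}\cdots X_{i_d}, \label{Q}
\end{equation}
in i.i.d.\ centered variables of unit variance. Let $Z,G_1,G_2,\dots$ be independent standard normal variables and let $\Delta(f)=(\E Q_f(G)^4-3)^{1/2}$. The fourth moment bound of Nourdin and Peccati \cite{NP} states that $d_{TV}(Q_f(G),Z)\leq C\Delta(f)$. For general $X$, the condition $\Delta(f)\to0$ still gives convergence in law \cite{dJ,NPR}, with rates in the Wasserstein and Kolmogorov distances \cite{DP,Do}. The total variation results known to us all start from an absolutely continuous part of the law of $X_1$, out of which a calculus is built: see Nourdin and Poly \cite{NPo}, and Bally and Caramellino \cite{BC} under Doeblin's condition. Recent work on the Gaussian case \cite{KZ} also relies on Sobolev regularity.

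Our first result is that absolute continuity is not the relevant condition when $d\geq2$. \emph{Suppose that $\E X_1^4<\infty$ and that the law of $X_1$ is not concentrated on a set of Hausdorff dimension at most $1/d$. Then, for every $f$,}
\begin{equation}
d_{TV}(Q_f(X),Z)\leq C\,\Delta(f), \label{I1}
\end{equation}
\emph{where $C$ depends only on $d$ and on the law of $X_1$} (Theorem \ref{TV}). The threshold is sharp. There is a law of dimension exactly $1/d$ for which $\Delta(f)\to0$ while $Q_f(X)$ stays singular (Proposition \ref{sharp}). The power of $\Delta(f)$ is also sharp. We know of no earlier bound of this order even under Doeblin's condition.

\medskip

Our second result concerns densities. Herry, Malicet and Poly \cite{HMP1} showed that on a Wiener chaos, normal convergence forces the densities to converge with all their derivatives. Optimal rates are given in \cite{CCL}. In \cite{HMP2} this \emph{superconvergence} was extended to $d=2$ and to variables which are smooth non degenerate functions of a Gaussian field. We prove it for all $d\geq2$ as soon as $\P(X_1\in[x,y])\leq M(y-x)^\alpha$ for some $\alpha>1/d$. If $\Delta(f)\leq\epsilon_q$, then $Q_f(X)$ has a density of class $C^q$ and
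\begin{equation}
\|p_{Q_f(X)}^{(q)}-p_Z^{(q)}\|_\infty\leq C_q\,\Delta(f) \label{I2}
\end{equation}
(Theorem \ref{dens}).

\medskip

Both statements come from one estimate. Suppose that $F$ is a $d$-linear form $T$ in $d$ blocks of variables, plus arbitrary measurable terms each of which ignores one block. Let $|T|$ be the Euclidean norm of the coefficients, and let $\varrho(T)$ be the normalized size of the contractions of $T$, defined in Section \ref{norms}. Under the last condition on $X_1$, Theorem \ref{Fourier} gives, for every $K$,
\begin{equation}
\varrho(T)\leq\epsilon_K\quad\Longrightarrow\quad|\E e^{\ii\xi F}|\leq C_K(1+|\xi||T|)^{-K}. \label{I3}
\end{equation}
Under the dimension condition alone, and for $|T|=1$, it yields the following counterpart of \eqref{I0} (Lemma \ref{RL}):
\begin{equation}
|\E h(F)-\E h_\delta(F)|\leq C\|h\|_\infty\Big(e^{-c/\varrho(T)^4}+(1+\E|F|)\delta^q\Big). \label{I4}
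\end{equation}
No Malliavin matrix and no derivative of $F$ appear.

The closest earlier result to \eqref{I3} lies in harmonic analysis. Confirming a suggestion of Bourgain \cite{Bo}, Orponen, de Saxc\'e and Shmerkin \cite{OSS} proved that the single monomial $X_1\cdots X_d$ has some power Fourier decay when $\alpha>1/d$. For fixed nonlinear images of self-similar measures, see \cite{BB,BY}. By independence, \cite{OSS} covers equally weighted sums of monomials in disjoint variables. In a general form the monomials overlap, their number is unbounded and their coefficients have all sizes, and we need decay of every order, uniformly. Our proof does not use \cite{OSS} or any projection theorem.

We argue scale by scale. Each variable is a mixture of binary trees, and oscillation at frequency $b^n$ is produced by $d$-tuples of branching levels with sum $n$. Mann's theorem on Schnirelmann density \cite{Ma} provides such tuples when $d\alpha>1$, which explains the threshold. Small contractions turn each of these resonances into a large gain. To multiply the gains, we find exponentially many almost orthogonal phases inside any event of not too small probability. The pruning of trees is a standard device of discretized sum-product theory \cite{Bo}. Lemma \ref{flat} is inspired by Dolgopyat's method in the form given by Dyatlov and Jin \cite{DJ}.

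\medskip

Our constants are not explicit, and we always assume that the contractions are small. In particular we do not recover the part of \cite{HMP2} which treats quadratic forms with a few large eigenvalues.

\section{Abstract framework}

We fix $d\geq2$ and independent real random variables $X_1,\dots,X_N$. We write $\chi(t)=e^{\ii t}$. Two assumptions take the place of a Dirichlet structure.

\begin{itemize}
\item[$\clubsuit$] \textbf{Hypothesis (H).} There are $\alpha\in(1/d,1]$, $p\in(0,1]$, $M\geq1$ and an integer $\ell\geq1$ with the following property. For each $i$ the law of $X_i$ dominates $p\nu_i$, where $\nu_i$ is a probability measure such that
\begin{equation}
\int x^2\,d\nu_i(x)\leq M,\qquad \nu_i^{*\ell}([x,y])\leq M(y-x)^\alpha\quad\text{for all }x<y. \label{H}
\end{equation}

\item[$\clubsuit$] \textbf{Leading form.} A measurable function $F$ of $X_1,\dots,X_N$ has the \emph{leading form} $T\neq0$ if there are disjoint sets $I_1,\dots,I_d\subset\{1,\dots,N\}$ such that
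\begin{equation}
F=\sum_{i_1\in I_1,\dots,i_d\in I_d}T_{i_1\dots i_d}X_{i_1}\cdots X_{i_d}+\sum_{r=1}^dR_r, \label{lead}
\end{equation}
where $R_r$ is any measurable function which does not depend on $(X_i)_{i\in I_r}$.
\end{itemize}

If some variables are frozen, then $F$, as a function of the others, has as leading form the restriction of $T$ to the free indices (when this is nonzero). Constants may depend on $d,\alpha,p,M,\ell$ and on the parameters of the statement at hand. They never depend on $N$, $T$ or the $R_r$.

\begin{remark}\label{dim}\rm
Let the $X_i$ have a common law $\mu$ which is not concentrated on a set of Hausdorff dimension at most $1/d$. Then (H) holds with $\ell=1$. Indeed, the points where $\liminf_{t\to0}\log\mu([x-t,x+t])/\log t\leq1/d$ form a set of dimension at most $1/d$ \cite[Proposition 2.3]{Fa}. Hence there are $\alpha>1/d$ and a bounded set $A$ of positive measure such that $\mu([x-t,x+t])\leq Ct^\alpha$ for $x\in A$ and $t>0$. We take $\nu_i=\mu(\,\cdot\,|A)$.
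\end{remark}

\subsection{Norms}\label{norms}

Let $T=(T_{i_1\dots i_k})$, $i_r\in I_r$, be a real tensor of order $k$, and let $|T|$ be its Euclidean norm. For $\emptyset\neq S\subsetneq\{1,\dots,k\}$, let $T^{[S]}$ be the matrix with rows indexed by $(i_r)_{r\in S}$ and columns by the other indices. For a matrix $A$ put $\|A\|_4^4=\tr(AA^*AA^*)$. We define
\[
\rho(T)=\max_S\|T^{[S]}\|_4\quad(k\geq2),\qquad \rho(T)=\Big(\sum_iT_i^4\Big)^{1/4}\quad(k=1),
\]
and $\varrho(T)=\rho(T)/|T|$. Then $\rho$ is a norm, $\rho(T)\leq|T|$, and $\rho$ decreases when the index sets are restricted. For $k\geq2$ and $i\in I_r$, let $\tau_i$ be the sum of the squares of the entries with $i_r=i$. These numbers are the diagonal entries of $T^{[\{r\}]}T^{[\{r\}]*}$, so
\begin{equation}
\sum_{i\in I_r}\tau_i=|T|^2,\qquad\sum_{i\in I_r}\tau_i^2\leq\rho(T)^4. \label{tau}
\end{equation}

\begin{lemma}\label{restr}
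Let $T$ be as in \eqref{lead}. Keep each index independently with probability $u$, and let $T'$ be the restriction of $T$ to the indices kept. Then
\[
\P\big(|T'|^2<\tfrac12u^d|T|^2\big)\leq\exp\big(-u^{2d}/(2d\varrho(T)^4)\big).
\]
\end{lemma}

\textbf{Proof.} The mean of $|T'|^2$ is $u^d|T|^2$, and the decision about $i$ changes $|T'|^2$ by at most $\tau_i$. Apply McDiarmid's inequality and \eqref{tau}. $\square$

\subsection{Tree variables}

Fix integers $b\geq64$ and $m\geq1$. A \emph{tree variable} with \emph{branching set} $D\subset\{0,\dots,m-1\}$ is a variable
\[
Y=Y_0+\sum_{j=0}^{m-1}g_j\varepsilon_j ,
\]
where $Y_0$ is a constant, the $\varepsilon_j$ are independent uniform signs, $g_j$ is measurable with respect to $\F_j=\sigma(\varepsilon_0,\dots,\varepsilon_{j-1})$, and
\begin{equation}
|g_j|\leq\tfrac12b^{-j}\quad\text{for all }j,\qquad|g_j|\geq\tfrac12b^{-j-1}\quad\text{for }j\in D. \label{g}
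\end{equation}
For $j\geq m$ we put $g_j=0$ and $\F_j=\F_m$. We write $Y_j=\E(Y|\F_j)$. Constants are tree variables with $D=\emptyset$. We call $D$ \emph{$\eta$-dense} if
\[
\#(D\cap[0,j))\geq\alpha j-\eta m\qquad\text{for }0\leq j\leq m.
\]

\begin{lemma}\label{mix}
For every $\eta>0$ there is $b$ such that the following holds for $m\geq m_0(M)$. Every probability measure $\sigma$ with $\int x^2d\sigma\leq M$ and $\sigma([x,y])\leq M(y-x)^\alpha$ is a mixture of laws of tree variables, in which those whose branching set is not $\eta$-dense have total weight at most $2^{-m}$.
\end{lemma}

\textbf{Proof.} Take $b=2^B$ with an integer $B\geq\max(6,5/\eta)$. The cells of level $j$ are the intervals $[ab^{-j},(a+1)b^{-j})$, $a\in\Z$, and the leaves are the cells of level $m$. A \emph{binary tree} with branching set $D$ is obtained from one cell of level $0$ by keeping two non adjacent children of each kept cell of level $j\in D$, and one child if $j\notin D$. Let $R$ be the least integer with $R^2\geq2^{m+1}M$. The mass outside $[-R,R)$ is at most $2^{-m-1}$. For $m\geq m_0$ we have $4R\leq2^m$ and $M\leq2^m$.

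We claim that any union $A\subset[-R,R)$ of leaves with $\sigma(A)\geq2^{-m-1}$ contains the leaves of a binary tree with $\eta$-dense branching set. First restrict $A$ to a cell of level $0$, keeping mass at least $4^{-m}$. Then, for $j=m-1,\dots,0$, divide the cells of level $j$ which meet $A$ in two classes, according to whether at least three of their children meet $A$. Keep the part of $A$ in the class where it has the larger mass, and put $j\in D$ if this is the class with at least three children. Later steps remove only whole cells of coarser levels, so they preserve this property. The final set has mass at least $8^{-m}$ and meets at most $2^jb^{\#(D\cap[0,j))}$ cells of level $j$. Therefore
\[
8^{-m}\leq M2^j\,b^{\#(D\cap[0,j))-\alpha j},
\]
which shows that $D$ is $\eta$-dense. Among three children two are non adjacent, and the claim follows.

We now exhaust $\sigma$. Let $A$ be the union of the leaves in $[-R,R)$ where the remainder, initially $\sigma$, has positive mass. If $\sigma(A)\geq2^{-m-1}$, choose a tree by the claim and average the normalized restrictions of $\sigma$ to its leaves. Subtract the largest multiple of this average which leaves a nonnegative remainder. One leaf is emptied at each step, so the procedure stops. The last remainder has mass at most $2^{-m}$, and we regard it as a mixture of Dirac masses.

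Each subtracted average is a mixture of uniform laws on sets with one point in each leaf of the tree. Let $Y$ have such a law, the sign $\varepsilon_j$ choosing the child at level $j\in D$. Then $g_j=0$ for $j\notin D$. For $j\in D$, $2|g_j|$ is the distance between two conditional means, which lie in non adjacent children of one cell of level $j$. This gives \eqref{g}. $\square$

\medskip

The next lemma distributes the smallness of a characteristic function among the levels. Two frequencies whose difference is seen by a branching level cannot both receive a small share at that level.

\begin{lemma}\label{flat}
Let $Y$ be a tree variable with branching set $D$. There are functions $\gamma_j:\R\to[0,1]$, $0\leq j<m$, such that
\begin{align}
\sum_j\gamma_j(t)&\leq4\log\frac1{|\E\chi(tY)|}, \label{ga1}\\
\gamma_j(t)+\gamma_j(t+h)&\geq\frac{(b^{-j}h)^2}{(16b)^2}\qquad\text{if }j\in D\text{ and }|h|\leq b^j. \label{ga2}
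\end{align}
\end{lemma}

\textbf{Proof.} Put
\[
u_j(t)=\E(\chi(tY)|\F_j),\qquad s_j(t)=\|u_j(t)\|_2,\qquad S_j(t)=\sum_{r\geq j}2^{j-r-1}s_r(t).
\]
The sequence $s_j$ is nondecreasing, $s_0=|\E\chi(tY)|$, and $s_j=1$ for $j\geq m$. Also $2S_j=s_j+S_{j+1}$, $S_j>0$ and $s_j\leq S_j\leq S_{j+1}\leq2S_j$. We define $\gamma_j=1-s_j/S_{j+2}$. Since $s_j\geq2S_j-S_{j+2}$,
\[
\gamma_j\leq2(1-S_j/S_{j+2})\leq2\log(S_{j+2}/S_j),
\]
and \eqref{ga1} follows by telescoping.

Let $v_l(t)=\chi(-tY_l)u_l(t)$. Its derivative is
\[
v_l'(t)=\ii\,\chi(-tY_l)\sum_{r\geq l}\E\big(g_r\varepsilon_ru_{r+1}(t)\,|\,\F_l\big).
\]
As $s_{r+1}\leq2^{r+1-l}S_l$, we get $\|v_l'\|_2\leq2b^{-l}S_l$. So $|s_l'|\leq2b^{-l}S_l$ almost everywhere, and
\[
|S_l'|\leq\sum_{r\geq l}2^{l-r}b^{-r}S_r\leq2b^{-l}S_l.
\]
Now let $j\in D$, $l=j+2$, $t'=t+h$ and $z=b^{-j}|h|\leq1$. The last two bounds show that $S_l\leq2S_l(t)$ between $t$ and $t'$, and that
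\[
\|u_l(t')-\chi(hY_l)u_l(t)\|_2=\|v_l(t')-v_l(t)\|_2\leq4zb^{-2}S_l(t).
\]
Moreover $\|u_l-u_j\|_2^2=s_l^2-s_j^2\leq2\gamma_jS_l^2$. Using $b\geq64$ we obtain
\begin{equation}
\|u_j(t')-\chi(hY_l)u_j(t)\|_2\leq S_l(t)\Big(\sqrt{2\gamma_j(t)}+2\sqrt{2\gamma_j(t')}+\frac z{16b}\Big). \label{up}
\end{equation}
Given $\F_j$, the variable $hY_l$ ranges in an interval of length less than $\pi$. Comparing two conditionally independent copies gives
\[
\mathrm{Var}(\chi(hY_l)|\F_j)\geq\frac4{\pi^2}h^2g_j^2\geq\frac{z^2}{\pi^2b^2}.
\]
Both $u_j(t)$ and $u_j(t')$ are $\F_j$-measurable. So the left side of \eqref{up} is at least
\[
\frac z{\pi b}s_j(t)=\frac z{\pi b}(1-\gamma_j(t))S_l(t).
\]
Since $\frac1\pi-\frac1{16}\geq\frac14$, we conclude that
\[
\frac z{4b}\leq\frac32\sqrt{\gamma_j(t)}+3\sqrt{\gamma_j(t')}\leq4\sqrt{\gamma_j(t)+\gamma_j(t')}.\qquad\square
\]

\subsection{Resonant levels}

We use two results of additive combinatorics. For a set $B$ of nonnegative integers, let $\underline d(B)=\inf_{u\geq1}\#(B\cap[1,u])/u$ be its Schnirelmann density.

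\begin{itemize}
\item[$\blacklozenge$] \textbf{[Mann's theorem \cite{Ma}]} If $0\in B\cap B'$, then $\underline d(B+B')\geq\min(1,\underline d(B)+\underline d(B'))$.
\item[$\blacklozenge$] \textbf{[Green's removal lemma \cite[Theorem 1.5]{Gr}]} For every $\zeta>0$ there is $c=c(d,\zeta)>0$ with the following property. Let $A_1,\dots,A_d$ be subsets of an abelian group of order $L$, and suppose that $a_1+\dots+a_d=0$ has at most $cL^{d-1}$ solutions with $a_r\in A_r$. Then one can destroy all solutions by removing at most $\zeta L$ elements from each set. (For $d=2$ this is trivial.)
\end{itemize}

The next lemma is the only place where $\alpha>1/d$ is used.

\begin{lemma}\label{Mann}
Let $\eta=(\alpha-1/d)/(4d)$. There is $c_0\in(0,1]$ such that, if $m\geq d$ and $D_1,\dots,D_d$ are $\eta$-dense, then at least $c_0m^{d-1}$ tuples in $D_1\times\dots\times D_d$ satisfy
\begin{equation}
m-d\leq j_1+\dots+j_d\leq m-1. \label{res}
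\end{equation}
\end{lemma}

\textbf{Proof.} We first show that $2\eta$-dense sets always contain one solution. Let $a_r\in\{0,\dots,m\}$ minimize $j\mapsto\#(D_r\cap[0,j))-j/d$. The minimum is at most $0$, so $(\alpha-1/d)a_r\leq2\eta m$, that is, $a_r\leq m/(2d)$. By minimality, $\#(D_r\cap[a_r,j))\geq(j-a_r)/d$ for $a_r\leq j\leq m$. In particular $a_r\in D_r$, and the set
\[
B_r=\{0\}\cup\{u\geq1:a_r+u-1\in D_r\}\cup\{u:u>m-a_r\}
\]
has $\underline d(B_r)\geq1/d$. By Mann's theorem, the positive integer $m-\sum a_r$ is a sum $\sum u_r$ with $u_r\in B_r$. Necessarily $u_r\leq m-a_r$. Hence $j_r=a_r+\max(u_r-1,0)$ belongs to $D_r$, and \eqref{res} holds.

Now suppose that $\eta$-dense sets contain fewer than $c_0m^{d-1}$ solutions. Apply the removal lemma in $\Z/dm\Z$, where no wrap-around occurs, to each of the $d$ possible values of the sum. If $c_0$ is small, we destroy all solutions by removing at most $\eta m$ elements from each $D_r$. The remaining sets are $2\eta$-dense, a contradiction. $\square$

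\medskip

We now consider independent tree variables $Y^r_i$, $1\leq r\leq k$, $i\in I_r$, with the same $b$ and $m$ and with branching sets $D^r_i$. For a tensor $T$ of order $k$ and $n\in\Z$ we put
\[
[T]_n^2=\frac1{m^{k-1}}\sum_{i_1,\dots,i_k}T_{i_1\dots i_k}^2\,\#\big\{(j_1,\dots,j_k)\in D^1_{i_1}\times\dots\times D^k_{i_k}:j_1+\dots+j_k=n\big\}.
\]
This is a seminorm, and $[T]_n\leq|T|$. Let $k\geq2$. We write $T_i$ for the tensor of order $k-1$ obtained by fixing $i_k=i$, and $T\cdot y=\sum_iy_iT_i$. Then
\begin{equation}
[T]_n^2=\frac1m\sum_{j=0}^{m-1}a_j,\qquad\text{where}\quad a_j=\sum_{i:\,j\in D^k_i}[T_i]_{n-j}^2\leq|T|^2. \label{aj}
\end{equation}
Let $\Omega$ be the finite probability space of the signs $\varepsilon_{ij}$ which drive the last block $Y^k=(Y^k_i)_{i\in I_k}$. In the next lemma, $\F_j$ is generated by all these signs of level less than $j$.

\begin{lemma}\label{sep}
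Let $k\geq2$, $K\geq1$ and $c,\epsilon'\in(0,1]$. There is $\epsilon>0$, depending only on these numbers and on $b$, with the following property. Suppose that $|T|\leq1$ and $\rho(T)\leq\epsilon$. Let $J$ be a set of at least $cm/4$ levels with $a_j\geq c/2$, and let $\A\subset\Omega$ satisfy $\P(\A)\geq e^{-Km}$. Then $\A$ contains at least $e^{Km}$ points which are pairwise separated. Here $\omega,\omega'$ are called \emph{separated} if, for some $j\in J$, the tensor $U=b^j\,T\cdot(Y^k(\omega)-Y^k(\omega'))$ satisfies
\begin{equation}
|U|\leq3,\qquad[U]_{n-j}\geq\frac{\sqrt c}{4b},\qquad\rho(U)\leq\epsilon'. \label{U}
\end{equation}
\end{lemma}

\textbf{Proof.} \emph{Step 1: the fine levels are negligible.} Let $W_l=b^l\sum_ig_{il}\varepsilon_{il}T_i$, so that $T\cdot Y^k$ is a constant plus $\sum_lb^{-l}W_l$. Given $\F_l$, we have $W_l=\sum_i\varepsilon_{il}w_i$ with $\sum|w_i|^2\leq1/4$. If $G$ is an independent standard Gaussian tensor, then
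\[
\E(e^{|W_l|^2}|\F_l)=\E(e^{\sqrt2\langle G,W_l\rangle}|\F_l)\leq\E_Ge^{\sum_i\langle G,w_i\rangle^2}\leq\Big(1-2\sum_i|w_i|^2\Big)^{-1/2}\leq\sqrt2.
\]
So $\sum_l|W_l|^2\leq(K+2)m$ outside an event of probability at most $2^{m/2}e^{-(K+2)m}\leq\frac12e^{-Km}$. Outside this event, for any $L\geq1$, the quantities $R_j=\sum_{l\geq j+L}b^{j-l}|W_l|$ satisfy
\[
\sum_{j\geq0}R_j\leq2b^{-L}\sum_l|W_l|\leq2b^{-L}\sqrt{K+2}\;m.
\]
Put $\zeta=\min(\epsilon'/4,\sqrt c/(24b))$, and fix $L$ such that the right side is at most $\zeta cm/8$. Then $R_j\leq\zeta$ for at least $cm/8$ levels $j\in J$. There are at most $2^m$ possibilities for this set of levels. We select one by the pigeonhole principle, and keep its largest residue class modulo $L$. This gives $\A'\subset\A$ and $J'\subset J$ such that
\[
\P(\A')\geq4^{-m}e^{-Km},\qquad\#J'\geq\frac{cm}{8L},\qquad R_j\leq\zeta\ \text{ on }\A'\text{ for }j\in J',
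\]
and the elements of $J'$ are at least $L$ apart. Fix $\theta\in(0,1/2)$ with $(2\theta)^{-c/(8L)}\geq4e^{2K}$.

\emph{Step 2: most pairs of branches are compatible.} Let $j\in J'$, and let $v$ be an atom of $\F_j$. For two atoms $w,w'\subset v$ of $\F_{j+L}$ put
\[
V=\sum_{l=j}^{j+L-1}b^{j-l}(W_l(w)-W_l(w')).
\]
We call $w,w'$ \emph{compatible} if $|V|\leq2$, $[V]_{n-j}\geq\sqrt c/(3b)$ and $\rho(V)\leq\epsilon'/2$. This relation is symmetric, and no atom is compatible with itself. If $w,w'$ are compatible, then any $\omega\in\A'\cap w$ and $\omega'\in\A'\cap w'$ are separated, because $|U-V|\leq2\zeta$.

We claim that, for small $\epsilon$, two atoms drawn independently given $v$ are compatible with probability at least $1-\theta^2$. We have $V=T\cdot u$, where the $u_i$ are independent and symmetric. By \eqref{g}, $|u_i|\leq2$ and $\E u_i^2\leq1$, and $\E u_i^2\geq1/(2b^2)$ if $j\in D^k_i$. Hence
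\[
\E|V|^2\leq1,\qquad\E[V]_{n-j}^2\geq c/(4b^2).
\]
Both $|V|^2$ and $[V]_{n-j}^2$ are quadratic forms in $u$ whose matrix $A$ satisfies $0\leq A\leq T^{[\{k\}]}T^{[\{k\}]*}$. Their variances are therefore at most $4\,\tr A^2\leq4\epsilon^4$.

To bound $\rho(V)$ when $k\geq3$, fix $\emptyset\neq S\subsetneq\{1,\dots,k-1\}$ and put $A_i=T_i^{[S]}$. In the expansion of $\E\|\sum u_iA_i\|_4^4$ only paired indices contribute, with weights at most $4$. There are three pairings, and the crossing one is controlled by $|\tr(A_iA_{i'}^*A_iA_{i'}^*)|\leq|A_iA_{i'}^*|^2=\tr(A_i^*A_iA_{i'}^*A_{i'})$. Thus
\begin{align*}
\E\Big\|\sum_iu_iA_i\Big\|_4^4&\leq4\Big|\sum_iA_iA_i^*\Big|^2+8\Big|\sum_iA_i^*A_i\Big|^2\\
&=4\|T^{[S]}\|_4^4+8\|T^{[S\cup\{k\}]}\|_4^4\leq12\epsilon^4.
\end{align*}
For $k=2$, the same computation with $A_i=\mathrm{diag}(T_i)$, together with \eqref{tau}, gives $\E\rho(V)^4\leq12\epsilon^4$. The claim follows from the inequalities of Chebyshev and Markov.

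\emph{Step 3: counting.} For an atom $v$ of some $\F_j$, let $z(v)$ be the largest cardinality of a pairwise separated subset of $\A'\cap v$. Let $w$ run over the atoms of a later $\sigma$-field contained in $v$, with conditional probabilities $\pi(w)$. Clearly $z(v)\geq\max_wz(w)\geq\sum_w\pi(w)z(w)$. When $j\in J'$ and the $w$ are the atoms of $\F_{j+L}$, we prove the stronger bound
\begin{equation}
z(v)\geq\frac1{2\theta}\sum_w\pi(w)z(w). \label{gain}
\end{equation}
Let $\deg(w)$ be the total $\pi$-mass of the atoms not compatible with $w$, including $w$ itself. By Step 2, $\sum\pi(w)\deg(w)\leq\theta^2$. So the atoms with $\deg(w)>\theta$ have mass at most $\theta$, and they contribute at most $\theta z(v)$ to the sum in \eqref{gain}.

For the other atoms we use the Caro--Wei random selection. Give each $w$ an independent exponential clock of rate $\pi(w)$. Select $w$ if its clock rings first among the atoms not compatible with it, which has probability $\pi(w)/\deg(w)$. The selected atoms are pairwise compatible, so the union of their optimal subsets is pairwise separated. Hence $z(v)\geq\sum\pi(w)z(w)/\deg(w)$. The atoms with $\deg(w)\leq\theta$ therefore also contribute at most $\theta z(v)$, and \eqref{gain} is proved.

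On the atoms of $\F_m$, $z$ is the indicator of $\A'$. Going back to level $0$ we get
\[
z(\Omega)\geq(2\theta)^{-\#J'}\P(\A')\geq e^{Km}.\qquad\square
\]

\begin{proposition}\label{tree}
Let $k\geq2$, $K\geq1$ and $c\in(0,1]$. There are $\Lambda,\epsilon>0$, depending only on these numbers and on $b$, such that for all $m\geq1$ and $n\in\Z$ the conditions $|T|\leq1$, $\rho(T)\leq\epsilon$, $[T]_n^2\geq c$ imply
\[
\big|\E\chi\big(\Lambda b^n\,T(Y^1,\dots,Y^k)\big)\big|\leq2e^{-Km}.
\]
Here $T(Y^1,\dots,Y^k)=\sum T_{i_1\dots i_k}Y^1_{i_1}\cdots Y^k_{i_k}$.
\end{proposition}

\textbf{Proof.} We use induction on $k$. For $\omega\in\Omega$ let $\Phi_\omega=\chi(\Lambda b^nT(Y^1,\dots,Y^{k-1},Y^k(\omega)))$, a function of the first $k-1$ blocks. If the conclusion fails, the event
\[
\A=\{\omega:|\E\Phi_\omega|\geq e^{-Km}\}
\]
has probability at least $e^{-Km}$. By \eqref{aj}, the set $J_0=\{j:a_j\geq c/2\}$ has at least $cm/2$ elements.

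\emph{The case $k=2$.} Choose $\Lambda\geq1$ with $\Lambda^2c/(64b^2)^2>32K/c$. Let $\epsilon$ be given by Lemma \ref{sep} for $K+1$, $c$ and $\epsilon'=1/\Lambda$. Put $t(\omega)=\Lambda b^n\,T\cdot Y^2(\omega)\in\R^{I_1}$ and
\[
\Gamma_l(\omega)=\sum_{i\in I_1}\gamma_{i,l}(t_i(\omega)),
\]
where the $\gamma_{i,l}$ are the functions of Lemma \ref{flat} for $Y^1_i$. By independence and \eqref{ga1}, $\sum_l\Gamma_l\leq4Km$ on $\A$. For $j\in J_0$ we have $0\leq n-j<m$, since $a_j>0$. So at each point of $\A$, at least $cm/4$ levels $j\in J_0$ satisfy $\Gamma_{n-j}\leq16K/c$. By the pigeonhole principle, this set of levels is a fixed set $J$ on a subset of $\A$ of probability at least $e^{-(K+1)m}$.

Lemma \ref{sep} gives two points $\omega,\omega'$ of this subset and $j\in J$ for which \eqref{U} holds. The vector $t(\omega)-t(\omega')=\Lambda b^{n-j}U$ has all its coordinates bounded by $b^{n-j}$. Summing \eqref{ga2} over the $i$ with $n-j\in D^1_i$, we obtain
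\[
\frac{32K}c\geq\Gamma_{n-j}(\omega)+\Gamma_{n-j}(\omega')\geq\frac{\Lambda^2[U]_{n-j}^2}{(16b)^2}\geq\frac{\Lambda^2c}{(64b^2)^2},
\]
a contradiction.

\emph{The case $k\geq3$.} Let $\Lambda'$ and $\epsilon'\leq1$ be given by the induction hypothesis for $K'=2K+2$ and $c'=c/(144b^2)$. Put $\Lambda=\Lambda'/3$, and let $\epsilon$ be given by Lemma \ref{sep} for $K'$, $c$ and $\epsilon'$. We get pairwise separated points $\omega_1,\dots,\omega_s\in\A$ with $s\geq e^{K'm}$. For two distinct points among them,
\[
\big|\E\,\Phi_\omega\overline{\Phi_{\omega'}}\big|=\big|\E\chi\big(\Lambda'b^{n-j}(U/3)(Y^1,\dots,Y^{k-1})\big)\big|\leq2e^{-K'm}
\]
by \eqref{U} and the induction hypothesis. Choose complex numbers $\lambda_a$ of modulus one with $\lambda_a\E\Phi_{\omega_a}\geq e^{-Km}$. Then
\[
s^2e^{-2Km}\leq\E\Big|\sum_a\lambda_a\Phi_{\omega_a}\Big|^2\leq s+2s^2e^{-K'm}\leq3s^2e^{-K'm}.
\]
This says that $e^{2m}\leq3$, which is false. $\square$

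\subsection{The Fourier estimate}

\begin{theorem}\label{Fourier}
Assume (H) with $p=1$. For every $K\geq1$ there are $\epsilon_K,C_K>0$ such that, if $F$ has a leading form $T$ with $\varrho(T)\leq\epsilon_K$, then
\[
|\E\chi(\xi F)|\leq C_K(1+|\xi||T|)^{-K}\qquad\text{for all }\xi\in\R.
\]
\end{theorem}

\textbf{Proof.} We may assume that $|T|=1$, that $\xi$ is positive and large, and that the variables outside the blocks are frozen.

We first remove the terms $R_r$ by Weyl differencing. By H\"older's inequality, $|\E\chi(\xi F)|^{2\ell}\leq\E|\E_1\chi(\xi F)|^{2\ell}$, where $\E_1$ integrates the first block. Expand this power with $2\ell$ independent copies of the block. The term $R_1$ cancels. In the form $T$, each $X_i$ with $i\in I_1$ is replaced by a sum $\tilde X_i$ of $\ell$ copies of $X_i$ minus $\ell$ further copies. For $r\geq2$, the term coming from $R_r$ still does not depend on the block $r$. Repeating this for each block gives
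\begin{equation}
|\E\chi(\xi F)|^{(2\ell)^d}\leq\E\chi\big(\xi\,T(\tilde X^1,\dots,\tilde X^d)\big), \label{Weyl}
\end{equation}
where $\tilde X^r=(\tilde X_i)_{i\in I_r}$. The $\tilde X_i$ are independent. By \eqref{H} their laws satisfy the assumptions of Lemma \ref{mix}, with $2\ell M$ in place of $M$.

Take $\eta$ and $c_0$ from Lemma \ref{Mann}, and then $b$ from Lemma \ref{mix}. Let $\Lambda,\epsilon$ be given by Proposition \ref{tree} for $k=d$,
\[
K'=K(2\ell)^d\log b\qquad\text{and}\qquad c=\frac{c_0}{2d\,b^{2d}}.
\]
Choose $\epsilon_K\leq\epsilon$ such that $\tau:=\epsilon_K^2\leq(\log2)/(4K')$. Define $m$ by $\Lambda b^{m-d-1}<\xi\leq\Lambda b^{m-d}$.

Decompose each $\tilde X_i$ by Lemma \ref{mix}, independently for different $i$. Call $i$ bad if the component drawn has a branching set which is not $\eta$-dense, and put $B=\sum_{i\text{ bad}}\tau_i$. By \eqref{tau}, $\tau_i\leq\tau$ and $\sum_i\tau_i=d$. By convexity, $2^{m\tau_i/(2\tau)}-1\leq2^{m/2}\tau_i/\tau$. So, for $m$ large,
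\[
\E\,2^{mB/(2\tau)}\leq\exp\big(d\,2^{-m/2}/\tau\big)\leq2,\qquad\P(B>1/2)\leq2\cdot2^{-m/(4\tau)}\leq2e^{-K'm}.
\]

Condition on a choice of components with $B\leq1/2$. The $\tilde X_i$ are now independent tree variables. The entries of $T$ without a bad index have squares summing to at least $1/2$. By Lemma \ref{Mann} there is $n\in[m-d,m-1]$ with $[T]_n^2\geq c_0/(2d)$. Write $\xi=\Lambda b^n\lambda$, so that $b^{-d}<\lambda\leq1$. Proposition \ref{tree} applies to $\lambda T$ and bounds the conditional expectation by $2e^{-K'm}$. The right side of \eqref{Weyl} is thus at most
\[
4e^{-K'm}=4b^{-mK(2\ell)^d}\leq4(\xi/\Lambda)^{-K(2\ell)^d}.\qquad\square
\]

\section{Regularization lemma}

From now on we assume (H) with any $p\in(0,1]$. We put
\[
\beta(T)=\exp(-c/\varrho(T)^4)\quad\text{if }p<1,\qquad\beta(T)=0\quad\text{if }p=1,
\]
where $c>0$ is a small constant.

\begin{lemma}\label{split}
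For all $K,q\geq1$ there are $\epsilon,c,C>0$ such that the following holds when $F$ has a leading form $T$ with $\varrho(T)\leq\epsilon$.

\textbf{A.} The law of $F$ is a sum $\mu_g+\mu_b$ of nonnegative measures, which do not depend on $K$, such that $\mu_b(\R)\leq\beta(T)$ and $|\hat\mu_g(\xi)|\leq C(1+|\xi||T|)^{-K}$.

\textbf{B.} If $R$ is a finite sum of integrable functions, each of at most $q$ of the variables $X_i$, then
\[
|\E(R\chi(\xi F))|\leq C\|R\|_1\big((1+|\xi||T|)^{-K}+\beta(T)\big).
\]
\end{lemma}

\textbf{Proof.} \textbf{A.} Write $X_i=\theta_iX_i'+(1-\theta_i)X_i''$ in law, with independent variables, $X_i'$ of law $\nu_i$ and $\theta_i$ Bernoulli of parameter $p$. Given all the $\theta_i$ and $X_i''$, the leading form of $F$ is the restriction $T'$ of $T$ to $\{i:\theta_i=1\}$. Let $\mu_g$ be the part of the law coming from the event $|T'|^2\geq\frac12p^d|T|^2$. On this event $\varrho(T')\leq C\varrho(T)$, and Theorem \ref{Fourier} applies conditionally. Lemma \ref{restr} bounds the remaining mass, which is zero if $p=1$.

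\textbf{B.} Colour the indices independently and uniformly with the colours $0,\dots,q$. By Lemma \ref{restr}, if $\epsilon$ is small, there is a colouring for which the restriction $T^a$ of $T$ to each colour $a$ satisfies $|T^a|^2\geq\frac12(q+1)^{-d}|T|^2$. Let $\E_a$ integrate the variables of colour $a$. Each term of $R$ misses a colour, so $\prod_{a=0}^q(1-\E_a)R=0$. Expanding the product, we write $R$ as a sum of fewer than $2^{q+1}$ terms. Each has $L^1$ norm at most $\|R\|_1$ and does not depend on the variables of some colour $a$. For such a term we freeze the other colours and apply part A with the leading form $T^a$. $\square$

\medskip

As in \cite{BCP} we mollify with a super kernel. Let $\phi$ be an even Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$ and $h_\delta=h*\phi_\delta$.

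\begin{lemma}\label{RL}
For all $q\geq1$ and $\kappa>0$ there are $\epsilon,C>0$ with the following property. If $F$ has a leading form $T$ with $|T|\geq\kappa$ and $\varrho(T)\leq\epsilon$, then for every bounded measurable $h$ and every $\delta\in(0,1]$,
\[
|\E h(F)-\E h_\delta(F)|\leq C\|h\|_\infty\big(\beta(T)+(1+\E|F|)\delta^q\big).
\]
\end{lemma}

\textbf{Proof.} Use Lemma \ref{split}.A with $K=2q+1$. The measure $\mu_b$ contributes at most $C\|h\|_\infty\beta(T)$. The measure $\mu_g$ has a density $g$, and Fourier inversion gives $\|g-g*\phi_\delta\|_\infty\leq C\delta^{2q}$. So the integral of $|g-g*\phi_\delta|$ over $|x|\leq\delta^{-q}$ is at most $C\delta^q$. By Markov's inequality, the integral over the complement is at most $C(1+\E|F|)\delta^q$. $\square$

\subsection{Convergence in total variation distance}

We write $d_{TV}(F,F')=\sup_A|\P(F\in A)-\P(F'\in A)|$. The first consequence needs no assumption on the limit.

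\begin{corollary}\label{upgrade}
Let $F_n$ be functions of families satisfying (H) with the same constants. Suppose that $F_n$ has a leading form $T_n$, with $\inf_n|T_n|>0$ and $\varrho(T_n)\to0$. If $F_n\to F$ in law, then $F$ has a $C^\infty$ density and $d_{TV}(F_n,F)\to0$. If $p=1$, then for every $q$ the variables $F_n$ have densities of class $C^q$ for large $n$, and $p_{F_n}^{(q)}\to p_F^{(q)}$ uniformly.
\end{corollary}

\textbf{Proof.} Since $\beta(T_n)\to0$, the transforms $\hat\mu_{g,n}$ of Lemma \ref{split} converge pointwise to the characteristic function of $F$. For each $K$ they are eventually dominated by $C(1+|\xi|)^{-K}$. By Fourier inversion, the densities of $\mu_{g,n}$ converge uniformly, and so does each derivative. Scheff\'e's lemma gives convergence in $L^1$. $\square$

\medskip

We turn to the homogeneous sums \eqref{Q}. We assume from now on that
\begin{equation}
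\E X_i=0,\qquad\E X_i^2=1,\qquad\E X_i^4\leq M. \label{mom}
\end{equation}
The kernel $f$ is a symmetric tensor which vanishes on the diagonals, with $\sum_{i_1<\dots<i_d}f^2=1$. We recall two standard facts. First, $\|P\|_4\leq C\|P\|_2$ for multilinear polynomials $P$ of degree at most $d$ in independent variables satisfying \eqref{mom} \cite[Section 3]{MOO}. Second, the contraction formulas for the fourth cumulant \cite[Section 5.2]{NP} give
\begin{equation}
C^{-1}\rho(f)^2\leq\Delta(f)\leq C\rho(f)^2,\qquad\Big\|1-\frac1d|\nabla Q_f(G)|^2\Big\|_2\leq\Delta(f). \label{contr}
\end{equation}
Note that $\|f^{[S]}\|_4^2$ is the norm of the contraction of $f$ with itself over $\#S$ indices.

A uniformly random partition of the indices into $d$ blocks puts $d$ given indices in different blocks with probability $d!/d^d$. Hence $Q_f(X)$ has a leading form $T$, a restriction of $f$, with
\begin{equation}
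|T|^2\geq d!/d^d,\qquad\varrho(T)^2\leq C\Delta(f). \label{Tf}
\end{equation}

\begin{lemma}\label{cf}
Assume (H) and \eqref{mom}, and let $\psi(\xi)=\E\chi(\xi Q_f(X))-e^{-\xi^2/2}$. For every $K$ there are $\epsilon,c,C>0$ such that, if $\Delta=\Delta(f)\leq\epsilon$,
\begin{equation}
|\psi(\xi)|+|\psi'(\xi)|\leq C\Delta\big((1+|\xi|)^{-K}+\beta(1+|\xi|)^3\big). \label{psi}
\end{equation}
Here $\beta=e^{-c/\Delta^2}$ if $p<1$, and $\beta=0$ if $p=1$.
\end{lemma}

\textbf{Proof.} Standard normal variables satisfy (H) with the same constants, and also with $p=1$. We first treat $X=G$, and denote the corresponding function by $\psi_G$. Gaussian integration by parts gives
\[
\psi_G'(\xi)+\xi\psi_G(\xi)=\xi\,\E\Big[\Big(1-\frac1d|\nabla Q_f(G)|^2\Big)\chi(\xi Q_f(G))\Big]=:r(\xi).
\]
By Lemma \ref{split}.B, \eqref{contr} and \eqref{Tf}, $|r(\xi)|\leq C\Delta(1+|\xi|)^{-K-1}$. The same bound holds for $\psi_G(\xi)=\int_0^\xi e^{(s^2-\xi^2)/2}r(s)\,ds$. The equation then gives \eqref{psi} for $\psi_G$.

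To bound $\psi-\psi_G$ and its derivative, we use Lindeberg's method with $h(x)=\chi(\xi x)$ and with $h(x)=x\chi(\xi x)$. Take $G$ independent of $X$ and write
\[
Q_f(X_1,\dots,X_{i-1},s,G_{i+1},\dots,G_N)=U_i+sV_i,\qquad\iota_i=\E V_i^2.
\]
We have $\sum\iota_i=d$ and, by \eqref{tau}, $\sum\iota_i^2\leq\rho(f)^4$. Hence
\begin{equation}
\max_i\iota_i\leq C\Delta,\qquad\sum_i\iota_i^{3/2}\leq C\Delta. \label{infl}
\end{equation}
In particular $\E U_i^2=1-\iota_i\geq1/2$ if $\epsilon$ is small. So $U_i+sV_i$ has a leading form which does not depend on $s$ and satisfies \eqref{Tf} up to constants.

Let $H_i(s)=\E h(U_i+sV_i)$. Then $H_i'''(s)=\E[V_i^3h'''(U_i+sV_i)]$. The weights which occur are $V_i^3$ and $V_i^3(U_i+sV_i)$. They are polynomials of degree at most $4d$ with $L^1$ norm at most $C(1+|s|)\iota_i^{3/2}$. Lemma \ref{split}.B gives
\[
|H_i'''(s)|\leq C(1+|s|)\,\iota_i^{3/2}\big((1+|\xi|)^{-K}+\beta(1+|\xi|)^3\big).
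\]
Now $\E h(Q_f(X))-\E h(Q_f(G))=\sum_i(\E H_i(X_i)-\E H_i(G_i))$, and $X_i$, $G_i$ have the same first two moments. Taylor's formula, \eqref{mom} and \eqref{infl} finish the proof. $\square$

\begin{theorem}\label{TV}
Assume (H) and \eqref{mom}. There is a constant $C$ such that, for every $N$ and every kernel $f$,
\[
d_{TV}(Q_f(X),Z)\leq C\big(\E Q_f(G)^4-3\big)^{1/2}.
\]
In particular, this holds for i.i.d.\ centered variables with unit variance and finite fourth moment whose law is not concentrated on a set of Hausdorff dimension at most $1/d$.
\end{theorem}

\textbf{Proof.} We may assume that $\Delta=\Delta(f)$ is small. Take $\delta=\Delta$ and $\|h\|_\infty\leq1$. By Lemma \ref{RL} with $q=1$ and \eqref{Tf}, replacing $h$ by $h_\delta$ changes $\E h(Q_f(X))$ by at most $C\Delta$. The same is clearly true of $\E h(Z)$.

It remains to bound the $L^1$ norm of the function $g$ with Fourier transform $\hat g(\xi)=\psi(\xi)\hat\phi(\delta\xi)$. This transform vanishes for $|\xi|>2/\delta$. By the Cauchy--Schwarz inequality, Plancherel's formula and \eqref{psi} with $K=1$,
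\[
\|g\|_1\leq C(\|\hat g\|_2+\|\hat g'\|_2)\leq C\Delta(1+\beta\delta^{-4})\leq C\Delta.
\]
The last assertion follows from Remark \ref{dim}. $\square$

\begin{remark}\rm
Lindeberg's method with $h(x)=x^4$ gives $|\E Q_f(X)^4-\E Q_f(G)^4|\leq C\max_i\iota_i^{1/2}$. So de Jong's conditions \cite{dJ}, namely $\E Q_f(X)^4\to3$ and $\max_i\iota_i\to0$, imply convergence in total variation under (H).
\end{remark}

\subsection{The distance between density functions}

\begin{theorem}\label{dens}
Assume (H) with $p=1$, and \eqref{mom}. For every $q\geq0$ there are $\epsilon_q,C_q>0$ such that, if $\Delta(f)\leq\epsilon_q$, then $Q_f(X)$ has a density of class $C^q$ and
\[
\|p_{Q_f(X)}^{(q)}-p_Z^{(q)}\|_\infty\leq C_q\Delta(f).
\]
\end{theorem}

\textbf{Proof.} Apply Fourier inversion to \eqref{psi} with $K=q+2$ and $\beta=0$. $\square$

\begin{remark}\rm
The theorem extends to a vector $(Q_{f_1}(X),\dots,Q_{f_s}(X))$ with identity covariance and components of the same degree. The rate is $\max_a\Delta(f_a)$, and the constants depend on $s$. Indeed $\rho$ is a norm, so \eqref{contr} gives $\Delta(\sum\theta_af_a)\leq C\max_a\Delta(f_a)$ for unit vectors $\theta$. We apply \eqref{psi} along every direction $\theta$.
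\end{remark}

\section{Examples}

\subsection{Optimality of the dimension and of the rate}

Consider i.i.d.\ centered variables of unit variance and the sums
\[
Q_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}X_{dk+1}\cdots X_{dk+d},
\]
for which $\Delta^2=(3^d-3)/n$. If $\E X_1^3\neq0$, then $\E\chi(Q_n)-e^{-1/2}$ is equivalent to $-\frac{\ii}{6}e^{-1/2}(\E X_1^3)^dn^{-1/2}$. So $d_{TV}(Q_n,Z)\geq c\Delta$ for large $n$, and the rate in Theorem \ref{TV} cannot be improved in general.

The next construction is a digit version of a classical one, see the example following the main theorem of \cite{OSS}.

\begin{proposition}\label{sharp}
There is a bounded symmetric variable $X_1$ of unit variance with the following properties. Its law satisfies $\P(X_1\in[x,y])\leq M_\alpha(y-x)^\alpha$ for every $\alpha<1/d$, and its support has Hausdorff dimension $1/d$. Every homogeneous polynomial of degree $d$ with integer coefficients in independent copies of $X_1$ has a singular law. In particular $d_{TV}(Q_n,Z)=1$ for all $n$.
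\end{proposition}

\textbf{Proof.} By homogeneity we may ignore the normalization. Let $n_1=1$ and $n_{k+1}=(k+1)(dn_k+k)$. Let $D$ be the set of positive integers outside the intervals $(n_k,dn_k+k]$, and put $X_1=\sum_{j\in D}\varepsilon_j2^{-j}$.

An interval of length $2^{-n}$ has probability at most $4\cdot2^{-\#(D\cap[1,n])}$, and $\liminf_n\#(D\cap[1,n])/n=1/d$. This gives the bound on intervals, and hence the lower bound on the dimension. For every $k$, the bounded variable $X_1$ lies within $2^{-dn_k-k}$ of $2^{-n_k}\Z$, which gives the upper bound. It also shows that an integer polynomial $P$ of degree $d$ takes its values within $C_P2^{-dn_k-k}$ of $2^{-dn_k}\Z$. These values are bounded, so they form a set of Lebesgue measure at most $C_P'2^{-k}$ for every $k$. $\square$

\begin{remark}\rm
The middle-third Cantor law, once centered and normalized, satisfies (H) with $p=\ell=1$ for all $d\geq2$, because $\log2/\log3>1/2$. So \eqref{I1} and \eqref{I2} hold for it in every degree $d\geq2$, although the sums $X_1+\dots+X_n$ are all singular.

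The dimension $1/d$ is critical for the class of all laws, but particular laws of smaller dimension may still satisfy (H) thanks to the parameter $\ell$. This is the case for every compactly supported Ahlfors regular law of positive dimension, since the Frostman exponents of its convolution powers tend to $1$ \cite{RS}.
\end{remark}

\subsection{Linear statistics of Wigner matrices}

Let $W_N=N^{-1/2}(X_{uv})_{u,v\leq N}$ be symmetric, with entries on and above the diagonal that are i.i.d., centered, of unit variance and with all moments finite. Let $P$ be a real polynomial of degree $d\geq3$, and put $F_N=\tr P(W_N)-\E\,\tr P(W_N)$. It is known that $F_N$ converges in law to a centered Gaussian variable \cite{AZ}. Chatterjee \cite{Ch} proved total variation bounds when the entries are smooth functions of Gaussian variables, and \cite{HMP1} proves superconvergence for Gaussian entries.

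\begin{proposition}
If the law of $X_{12}$ is not concentrated on a set of Hausdorff dimension at most $1/d$, then $F_N$ converges in total variation. If $\P(X_{12}\in[x,y])\leq M(y-x)^\alpha$ for some $\alpha>1/d$, then the densities converge uniformly with all their derivatives, in the sense of Corollary \ref{upgrade}. For $P(x)=x^d$ the number $1/d$ is optimal.
\end{proposition}

\textbf{Proof.} Take disjoint sets $V_1,\dots,V_d\subset\{1,\dots,N\}$ of size $n=\lfloor N/d\rfloor$. Let $I_r$ be the set of entries joining $V_r$ to $V_{r+1}$, with indices taken modulo $d$. A monomial of $\tr P(W_N)$ which involves every block comes from a closed walk of length $d$ with one edge in each block. Every vertex of a closed walk has even degree, so the walk is a cycle $v_1,\dots,v_d$ with $v_r\in V_r$. Each such cycle is traversed in $2d$ ways. If $a$ is the leading coefficient of $P$, then $F_N$ has the leading form
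\[
2daN^{-d/2}\sum_{v_r\in V_r}X_{v_1v_2}X_{v_2v_3}\cdots X_{v_dv_1},\qquad|T|=2d|a|(n/N)^{d/2}.
\]
Given $S$, let $s\geq2$ be the number of classes $V_r$ adjacent to one block in $S$ and one block outside $S$. Apart from zero rows and columns, $T^{[S]}$ is block diagonal with $n^s$ identical blocks of rank one. Hence $\|T^{[S]}\|_4^4=n^{-s}|T|^4$ and $\varrho(T)\leq n^{-1/2}$. We conclude by Remark \ref{dim} and Corollary \ref{upgrade}. With the entries of Proposition \ref{sharp}, $\tr W_N^d$ is singular for every $N$. $\square$

\end{document}
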